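\documentclass[onecolumn, 11pt, letterpaper]{article}

\usepackage[linesnumbered,ruled]{algorithm2e}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\title{A Short Proof of the Deterministic $(1-e^{-1}-\epsilon)$-Approximation for the Submodular Multiple Knapsack Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The submodular multiple knapsack problem (SMKP) asks for a set of elements that fits into given bins and maximizes a monotone submodular function. Sun, Zhang and Zhang [ESA23] proved that it has a deterministic combinatorial $(1-e^{-1}-\epsilon)$-approximation. Their proof relies on the leveling lemma of Fairstein et al.~[ESA20], separates large elements from small ones, repairs overfull bins, and packs two kinds of bins by different routines. We give a short, self-contained proof that needs none of these steps. After guessing a constant number of elements, our algorithm goes through a list of budgets $k=O(1/\epsilon)$ times and calls the classical single-knapsack greedy algorithm on each entry. The analysis rests on two facts. First, one call earns a $1/(q+2)$ fraction of the value of anything that fits into $q$ bins of the same budget. Second, $k$ copies of the list fit into the given bins, while $k+1$ copies hold any feasible set up to a constant number of elements.
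\end{abstract}

\section{Introduction}
\label{sec:intro}

In the \emph{multiple knapsack problem} (MKP), there are $n$ elements with costs and profits, and $m$ bins with budgets $B_1,\ldots,B_m$. One places some of the elements into the bins, keeping the cost in each bin within its budget, so as to collect the largest total profit. The \emph{submodular multiple knapsack problem} (SMKP) has the same constraint, but the profit of the packed set $S$ is $f(S)$ for a monotone submodular function $f$. The number of bins is part of the input, and their budgets may all differ.

With one bin and unit costs, SMKP is submodular maximization under a cardinality constraint. There the greedy algorithm has ratio $1-e^{-1}$ \cite{NWF78}, and no better constant is attainable with polynomially many value queries \cite{NW78}. Fairstein, Kulik, Naor, Raz and Shachnai \cite{FKNRS20} came within $\epsilon$ of this barrier for all of SMKP, by rounding a solution of a continuous relaxation at random. Sun, Zhang and Zhang \cite{SZZ23} then removed both the relaxation and the randomness.

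To our knowledge, theirs is the simplest proof available, but it still has many parts. It imports from \cite{FKNRS20} a lemma that arranges the bins in levels of geometrically growing blocks. For large blocks, it classifies elements by cost, lets bins overflow, moves the excess to reserved bins, and bounds the gain by a three-way case analysis. Blocks with one bin get another routine, which filters elements by both cost and value. This paper proves their theorem from first principles, with one packing routine and three short lemmas.

\begin{theorem}[first proved in \cite{SZZ23}]
\label{thm:main}
Fix $\epsilon>0$. SMKP can be approximated within a factor of $1-e^{-1}-\epsilon$ in polynomial time by a deterministic combinatorial algorithm.
\end{theorem}

As a by-product, the number of guessed elements, which governs the exponent of the running time, drops from $\Theta(\epsilon^{-9})$ in \cite{SZZ23} to $\Theta(\epsilon^{-4})$.

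\subsection{Technique Overview}

We keep the outer strategy of \cite{SZZ23}: work in $k$ rounds, and in each round use a $1/k$ share of every group of equal bins. The recurrence that analyzes these rounds is also theirs, and they credit \cite{BV14} for the inspiration. A related round-robin scheme appears in \cite{GKS09}. Our contribution is Lemmas~\ref{lem:identical} and~\ref{lem:reshape}, which replace the machinery that supported this strategy.

\subsubsection{The Identical Case}

As in \cite{SZZ23}, we want one bin to earn about a $1/q$ share of the value of any set $X$ that fits into $q$ bins of the same budget. We show that the greedy algorithm with partial enumeration of Khuller, Moss and Naor \cite{KMN99} and Sviridenko \cite{Svi04} already does so, if it enumerates $q$ elements. The usual obstacle is a valuable element that does not fit into the remaining space. We take a small seed from each of the $q$ bins of $X$ and, in the analysis only, measure marginal values on top of \emph{all} the seeds. Every element of $X$ then has a small value. One density threshold serves for all $q$ seeds, and adding up $q$ linear inequalities gives the bound.

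\subsubsection{The General Case}

We cut each of the $k^2$ largest bins into $k$ equal slots. The other bins are taken in consecutive groups of $k$, and each group is rounded down to its smallest budget. All budgets now come in $k$ copies, so a single routine handles them all.

The rounding is the linear grouping of Fernandez de la Vega and Lueker \cite{VL81}: each rounded group can hold the contents of the next one. Applying it to bins while leaving the $k^2$ largest ungrouped follows \cite{FKNRS20}, and spending the budget of those largest bins in equal installments follows \cite{SZZ23}. The remaining difficulty is that the contents of the first group have nowhere to go. We observe that one more slot for each of the largest bins provides enough room for them. These extra slots occur only in the analysis, where they merely change $q=k$ into $q=k+1$.

\subsection{Related Work}

Approximation schemes for MKP are due to Kellerer \cite{Kel99} for equal budgets, and to Chekuri and Khanna \cite{CK05} and Jansen \cite{Jan09} for arbitrary budgets. For a submodular objective and one bin, Sviridenko \cite{Svi04} obtained the ratio $1-e^{-1}$, extending the result of \cite{KMN99} on coverage functions. A recent preprint of Jiang et al.~\cite{JCZYC26} reaches this ratio with $O(n^2)$ queries.

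For SMKP, Feldman \cite{Fel13} obtained a ratio of about $1/9$ before the nearly optimal results of \cite{FKNRS20,SZZ23}. Fairstein, Kulik and Shachnai \cite{FKS21} gave another randomized $(1-e^{-1}-\epsilon)$-approximation. It is based on a fractional form of grouping and can accommodate additional constraints.

\subsection{Organization}

Section~\ref{sec:prelim} fixes the notation and recalls the greedy algorithm. Section~\ref{sec:identical} compares one greedily packed bin with several identical bins. Section~\ref{sec:general} treats arbitrary budgets and proves Theorem~\ref{thm:main}. Section~\ref{sec:conclusion} closes with two questions.

\section{Preliminaries}
\label{sec:prelim}

An SMKP instance consists of a set $N$ of $n$ elements with costs $c(u)>0$, budgets $B_1,\ldots,B_m\geq 0$, and a value oracle for a function $f:2^N\to\mathbb{R}_+$. We write $c(S)=\sum_{u\in S}c(u)$, $f(X\mid S)=f(X\cup S)-f(S)$ and $f(u\mid S)=f(\{u\}\mid S)$. The function $f$ is \emph{normalized}, \emph{monotone} and \emph{submodular}. That is, $f(\emptyset)=0$, and $f(u\mid S)\geq f(u\mid T)\geq 0$ for all $u\in N$ and $S\subseteq T\subseteq N$.

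A \emph{packing} of $S$ is a partition of $S$ into possibly empty sets $S_1,\ldots,S_m$ with $c(S_j)\leq B_j$ for all $j$. A set is \emph{feasible} if it has a packing, and $OPT$ is a feasible set of maximum value. When constructing a packing we may let the sets overlap, since surplus copies of an element can be deleted.

For every $S$, the function $f(\cdot\mid S)$ is again normalized, monotone and submodular. By adding elements one at a time, one obtains the usual inequalities
\begin{align}
f(X\mid T)&\leq f(X\mid S)\qquad\text{for } S\subseteq T, \label{eq:dr}\\
f(X\cup Y\mid S)&\leq f(X\mid S)+f(Y\mid S). \label{eq:subadd}
\end{align}
Below, $g$ stands for any normalized monotone submodular function on $N$. Ties are broken in a fixed order.

\subsection{The Greedy Algorithm}

The \emph{density} of $u$ with respect to $S$ is $g(u\mid S)/c(u)$. Algorithm~\ref{alg:greedy} is the algorithm of \cite{KMN99,Svi04}, with the size of the enumerated \emph{seed} as a parameter. It extends every seed by repeatedly adding a densest element that still fits. It never exceeds the budget, and it makes $O(n^2)$ queries for each of at most $(n+1)^q$ seeds.

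\begin{algorithm}[ht]
\KwIn{function $g$, budget $B\geq 0$, integer $q\geq 1$.}
\ForEach{$A\subseteq N$ with $|A|\leq q$ and $c(A)\leq B$}{
  $S_A=A$.

  \While{some $u\in N\setminus S_A$ has $c(S_A)+c(u)\leq B$}{
    Among these elements, add to $S_A$ one that maximizes $g(u\mid S_A)/c(u)$.
  }
}
\Return a set $S_A$ that maximizes $g(S_A)$.
\caption{\textsc{Greedy}$(g,B,q)$}
\label{alg:greedy}
\end{algorithm}

Seeds are useful because of the following standard fact, which also appears in \cite{FKNRS20,SZZ23}.

\begin{lemma}
\label{lem:seed}
For every $X\subseteq N$ and every integer $q\geq 1$, there is a set $A\subseteq X$ with $|A|\leq q$ such that $g(u\mid A)\leq g(A)/q$ for all $u\in X$.
\end{lemma}

\begin{proof}
If $|X|\leq q$, take $A=X$. Otherwise build $A$ in $q$ steps, each time adding a new element of $X$ of largest marginal value. For any $u\in X$, each step gains at least the marginal value of $u$ at that time, which is at least $g(u\mid A)$. Hence $g(A)\geq q\cdot g(u\mid A)$.
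\end{proof}

\section{The Identical Case}
\label{sec:identical}

The next lemma is all we need to know about bins of equal budget.

\begin{lemma}
\label{lem:identical}
Let $S$ be the output of \textnormal{\textsc{Greedy}}$(g,B,q)$. If $X=X_1\cup\cdots\cup X_q$ and $c(X_j)\leq B$ for all $j$, then
\[ g(X)\leq (q+2)\cdot g(S). \]
\end{lemma}

\begin{proof}
Let $\gamma=g(S)$. Apply Lemma~\ref{lem:seed} to each $X_j$ to get $A_j\subseteq X_j$, and put $A=\bigcup_j A_j$ and $R=X\setminus A$. Each $A_j$ is one of the seeds tried by the algorithm, so $g(A_j)\leq\gamma$. By \eqref{eq:subadd} and \eqref{eq:dr}, we have $g(A)\leq q\gamma$ and
\begin{equation}
g(u\mid A)\leq\gamma/q\qquad\text{for all } u\in X. \label{eq:small}
\end{equation}
We may assume that $g(X)>g(A)+\gamma$, as otherwise $g(X)\leq(q+1)\gamma$. Then $R\neq\emptyset$, and we can define the threshold
\[ \rho=\frac{g(X)-g(A)-\gamma}{c(R)}>0. \]

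Fix $j$. Follow the greedy extension of $A_j$ for as long as it adds elements of density at least $\rho$, and let $P$ be the set reached. Then
\begin{equation}
g(A_j)+\rho\cdot\bigl(c(P)-c(A_j)\bigr)\leq g(P)\leq\gamma, \label{eq:prefix}
\end{equation}
and no element of density at least $\rho$ with respect to $P$ fits into the remaining budget $B-c(P)$. By \eqref{eq:subadd} and monotonicity,
\[ \sum_{u\in R}g(u\mid P\cup A)\geq g(X)-g(P\cup A)\geq g(X)-g(A)-\gamma=\rho\cdot c(R). \]
So some $u\in R$ has $g(u\mid P\cup A)\geq\rho\cdot c(u)$. By \eqref{eq:dr}, this has two consequences. First, $g(u\mid P)\geq\rho\cdot c(u)$, so $u$ does not fit, and $c(P)+c(u)>B\geq c(X_j)$. Second, $\rho\cdot c(u)\leq g(u\mid A)\leq\gamma/q$ by \eqref{eq:small}. Combining both with \eqref{eq:prefix} gives
\[ g(A_j)+\rho\cdot c(X_j\setminus A_j)\leq g(A_j)+\rho\cdot\bigl(c(P)-c(A_j)\bigr)+\rho\cdot c(u)\leq\gamma+\frac{\gamma}{q}. \]

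Now sum over $j$. The sets $A_j$ cover $A$ and the sets $X_j\setminus A_j$ cover $R$, so
\[ (q+1)\gamma\geq g(A)+\rho\cdot c(R)=g(X)-\gamma. \qedhere \]
\end{proof}

\section{The General Case}
\label{sec:general}

Section~\ref{sec:reshape} replaces arbitrary bins by copies of one list of budgets. Section~\ref{sec:final} fills these copies one after another.

\subsection{Reshape the Instance}
\label{sec:reshape}

Let $k\geq 1$ be an integer, and sort the bins so that $B_1\geq B_2\geq\cdots$. Append as few bins of budget $0$ as are needed to make their number $k^2+hk$ for an integer $h\geq 1$. Since costs are positive, this does not change the feasible sets. Call the first $k^2$ bins the \emph{head}, and divide the rest into $h$ consecutive \emph{groups} of $k$ bins.

\begin{definition}
\label{def:list}
The \emph{$k$-list} of the budgets is the sequence of length $r=k^2+h$ given by
\[ (b_1,\ldots,b_r)=\Bigl(\frac{B_1}{k},\frac{B_2}{k},\ldots,\frac{B_{k^2}}{k},\;B_{k^2+k},B_{k^2+2k},\ldots,B_{k^2+hk}\Bigr). \]
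A set \emph{fits into $q$ copies} of the list if it can be packed into $qr$ bins, called \emph{slots}, where each index $\ell$ contributes $q$ slots of budget $b_\ell$.
\end{definition}

\begin{lemma}
\label{lem:reshape}
The $k$-list has the following properties.
\begin{itemize}
\item[(a)] Every set that fits into $k$ copies of the list is feasible.
\item[(b)] Every feasible set fits into $k+1$ copies of the list after at most $k^2(k+1)$ of its elements are discarded.
\end{itemize}
\end{lemma}

\begin{proof}
(a) For $j\leq k^2$, put the contents of the $k$ slots of index $j$ together into bin $j$. For $i\leq h$, put the contents of the $k$ slots of index $k^2+i$ into the $k$ bins of group $i$, one slot per bin. This is possible because $b_{k^2+i}$ is the smallest budget in that group.

(b) Fix a packing of the set. For $i\geq 2$, every budget in group $i$ is at most $b_{k^2+i-1}$, so the contents of this group fit into $k$ slots of index $k^2+i-1$.

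It remains to place the contents of the head and of group $1$. Let $H=B_1+\cdots+B_{k^2}$. Every budget in group $1$ is at most $H/k^2$, so these elements cost at most $H+H/k$ in total. This is exactly the total budget of the $k^2(k+1)$ slots of indices $1,\ldots,k^2$, which are still empty. Lay these slots end to end as intervals on the real line, starting at $0$, with lengths equal to their budgets. Do the same with the elements, with lengths equal to their costs. Discard each element whose interval contains the right endpoint of a slot in its interior. This discards at most one element per slot. Every other element lies within a single slot, and we pack it there.
\end{proof}

\subsection{The Final Algorithm}
\label{sec:final}

Algorithm~\ref{alg:final} first guesses a few elements together with their bins, so that the elements discarded in Lemma~\ref{lem:reshape}(b) will be worth little. It then makes $k$ passes over the $k$-list of the remaining budgets. The theorem below implies Theorem~\ref{thm:main}.

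\begin{algorithm}[ht]
\KwIn{an SMKP instance and a constant $0<\epsilon<1$.}
Let $k=\lceil 5/\epsilon\rceil$ and $s=k^3(k+1)$.

\ForEach{packing $E_1,\ldots,E_m$ of a set $E$ with $|E|\leq s$}{
  Let $(b_1,\ldots,b_r)$ be the $k$-list of the remaining budgets $B_j-c(E_j)$, sorted anew.

  $T=E$.

  \For{$i=1$ \KwTo $k$}{
    \For{$\ell=1$ \KwTo $r$}{
      $T=T\cup{}$\textsc{Greedy}$\bigl(f(\cdot\mid T),\,b_\ell,\,k+1\bigr)$.
    }
  }
  Record $T$.
}
\Return a recorded set of largest value.
\caption{Round-Robin Greedy for SMKP}
\label{alg:final}
\end{algorithm}

\begin{theorem}
Algorithm~\ref{alg:final} finds a feasible set of value at least $(1-e^{-1}-\epsilon)\cdot f(OPT)$, together with a packing, using $(m+n)^{O(1/\epsilon^4)}$ queries and arithmetic operations.
\end{theorem}

\begin{proof}
For each guess, the outputs of \textsc{Greedy} fit into $k$ copies of the list, one output per slot. The proof of Lemma~\ref{lem:reshape}(a) places them within the remaining budgets, so every recorded set comes with a packing. There are at most $(mn+1)^s$ guesses, and each makes $kr=O(k^3+m)$ calls to \textsc{Greedy} with $q=k+1$. This gives the bound on the running time.

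For the ratio, let $E\subseteq OPT$ be the set given by Lemma~\ref{lem:seed} for the function $f$, the set $OPT$ and the integer $s$. Consider the guess that places $E$ as in a fixed packing of $OPT$. Then $OPT\setminus E$ is feasible for the remaining budgets. By Lemma~\ref{lem:reshape}(b), we can write
\[ OPT\setminus E=D\cup Y_1\cup\cdots\cup Y_r, \]
where $|D|\leq k^2(k+1)=s/k$ and each $Y_\ell$ is a union of $k+1$ sets of cost at most $b_\ell$. Let $Y=\bigcup_\ell Y_\ell$ and $V=f(E\cup Y)$. By \eqref{eq:dr}, \eqref{eq:subadd} and the choice of $E$,
\begin{equation}
V\geq f(OPT)-\sum_{u\in D}f(u\mid E)\geq f(OPT)-\frac{s}{k}\cdot\frac{f(E)}{s}\geq\Bigl(1-\frac1k\Bigr)f(OPT). \label{eq:target}
\end{equation}

Let $T_i$ be the set $T$ after pass $i$, with $T_0=E$. The call for index $\ell$ in pass $i$ starts from some set $T\subseteq T_i$. By Lemma~\ref{lem:identical} with $q=k+1$, it increases $f(T)$ by at least $f(Y_\ell\mid T)/(k+3)$, which by \eqref{eq:dr} is at least $f(Y_\ell\mid T_i)/(k+3)$. Summing over $\ell$, and using \eqref{eq:subadd} and $E\subseteq T_i$, we get
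\[ (k+3)\bigl(f(T_i)-f(T_{i-1})\bigr)\geq\sum_{\ell=1}^{r}f(Y_\ell\mid T_i)\geq f(Y\mid T_i)\geq V-f(T_i). \]
Equivalently, $V-f(T_i)\leq\bigl(1-\frac{1}{k+4}\bigr)\bigl(V-f(T_{i-1})\bigr)$. After $k$ passes, therefore,
\[ V-f(T_k)\leq e^{-k/(k+4)}\cdot V\leq\Bigl(e^{-1}+\frac4k\Bigr)f(OPT). \]
The last step uses $V\leq f(OPT)$ and the fact that $e^{-x}$ is $1$-Lipschitz for $x\geq 0$. Together with \eqref{eq:target}, this yields
\[ f(T_k)\geq\Bigl(1-e^{-1}-\frac5k\Bigr)f(OPT)\geq(1-e^{-1}-\epsilon)\cdot f(OPT). \qedhere \]
\end{proof}

\section{Conclusion}
\label{sec:conclusion}

We have shown that the single-knapsack greedy algorithm, called in round-robin order on an explicit list of budgets, suffices for the theorem of Sun, Zhang and Zhang. The argument does not address the question, raised in \cite{FKNRS20}, of whether the ratio $1-e^{-1}$ itself can be attained in polynomial time. It would also be interesting to know whether our two enumeration steps can be avoided, so that the exponent of the running time no longer depends on $\epsilon$.

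\end{document}
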